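\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dcrit}{d_{\operatorname{crit}}}
\newcommand{\pcrit}{p_{\operatorname{crit}}}

\title[The positive critical point theorem]{A short proof of the positive/tropical critical point theorem}
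\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalised Puiseux series over $\C$ is `positive' if its leading coefficient is a positive real number. Judd and Rietsch proved that a Laurent polynomial whose coefficients are positive series, and whose Newton polytope is a neighbourhood of the origin, has exactly one critical point with positive coordinates. We give a short, elementary and self-contained proof. Uniqueness comes from one monotonicity property of the gradient. For existence we take a lexicographic maximum of the valuations of the summands, and then multiply the critical point equations by an explicit matrix, after which the ordinary Hensel iteration applies.

The proof allows real exponents. It also gives the maximality property of the tropical critical point, a finite construction of that point, rationality and nondegeneracy.
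\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{s:statement}
Let $\KK$ be the field of series in $t$ with complex coefficients and real exponents tending to $+\infty$. Write $\Val$ for its valuation and $\KK_{>0}$ for the set of series with leading coefficient in $\R_{>0}$. The purpose of this paper is to give a simple proof of the following theorem of Judd and Rietsch.

\begin{theorem}[{\cite[Theorem 1.1]{JR}}]\label{t:mainintro}
Consider $W=\sum_{i=1}^n\gamma_i x^{v_i}$ in $\KK[x_1^{\pm1},\dots,x_r^{\pm1}]$, and assume that
\begin{enumerate}
\item $W$ is \emph{positive}: every $\gamma_i$ belongs to $\KK_{>0}$;
\item $W$ is \emph{complete}: the convex hull of the $v_i$ is a neighbourhood of $0$ in $\R^r$.
\end{enumerate}
Then exactly one critical point $\pcrit$ of $W$ belongs to $(\KK_{>0})^r$.
\end{theorem}

The valuations of the coordinates of $\pcrit$ form the \emph{tropical critical point} $\dcrit\in\R^r$. A companion theorem locates this point in terms of
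\[
\Trop(W)(d)=\min_i\big(\Val(\gamma_i)+\langle v_i,d\rangle\big),\qquad
\mathcal P_W=\{d\in\R^r\mid \Trop(W)(d)\ge0\},
\]
and it comes out of the same argument.

\begin{theorem}[{\cite[Theorem 1.2]{JR}}]\label{t:maxintro}
For $W$ as above, $\Trop(W)$ attains its maximum at $\dcrit$. If $\mathcal P_W\neq\emptyset$, then $\dcrit$ is a relative interior point of $\mathcal P_W$.
\end{theorem}

\subsection{}\label{s:background}
Several special cases preceded Theorem~\ref{t:mainintro}. Galkin \cite{Galkin} treated coefficients and coordinates in $\R_{>0}$, where $W$ is a proper, strictly convex function of the logarithmic coordinates. Judd \cite{Judd} treated the superpotential of $SL_n/B$ over Puiseux series. For the potential function of a compact toric manifold, Fukaya, Oh, Ohta and Ono \cite[Sections 9 and 10]{FOOO} found a point of the moment polytope by successive maximisation, attached to it a triangular system which they call the `leading term equation', and solved this system in positive reals. They also proved that strongly nondegenerate solutions of the system lift to critical points \cite[Theorem 10.4]{FOOO}.

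Two features separate the general statement from the real one. First, $\KK_{>0}$ contains series such as $1+\sqrt{-1}\,t$, and it is not the positive cone of an ordered field. Transferring Galkin's result to a real closed field by Tarski's principle would therefore cover only real series, both as coefficients and as coordinates. Secondly, the summands of $W$ of lowest valuation may be independent of some of the variables. The Hessian is then degenerate to lowest order, which prevents a direct use of Hensel's lemma.

The only earlier proof of the full statement known to us is that of \cite[Section 4]{JR}. It builds $\dcrit$ from a sequence of `Newton data' in successive quotient spaces, and checks a family of `tropical critical conditions' by following faces of polytopes along this sequence. After finding the leading coefficient, it corrects the higher terms by a two-level recursion, whose convergence is deduced from a semigroup containing all the exponents that occur. Uniqueness takes three separate inductive arguments, for the valuation, the leading coefficient and the higher terms.

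\subsection{}\label{s:method}
We keep the division of the existence problem into valuation, leading coefficient and higher terms. We also keep the flag of subspaces and the level-by-level minimisation which gives the leading coefficient. These are taken from \cite{FOOO,JR}. The remainder of the proof is replaced by three short arguments.

\subsubsection{}
To find the valuation, we sort the numbers $\Val(\gamma_i)+\langle v_i,d\rangle$ and maximise the sorted list lexicographically. A maximum exists by compactness, and the one property of it that we need, Lemma~\ref{l:balance}, is seen by moving $d$ slightly. This makes the Newton data and the augmented Newton polytope unnecessary. The idea is borrowed from game theory: it is Schmeidler's definition of the nucleolus \cite{Schmeidler}, and Lemma~\ref{l:balance} is a form of one direction of Kohlberg's criterion \cite{Kohlberg}. Such points are also known in real optimisation as limits of minimisers of exponential sums \cite{CSM,AbScSy}.

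\subsubsection{}
To find the higher terms, we multiply the gradient by a single matrix $D$ which brings all of its scales to valuation zero. The rescaled equations have a simple zero modulo the maximal ideal, and the usual contraction proof of Hensel's lemma lifts it. This takes the place of the recursion and convergence argument of \cite[Section 4.5]{JR}, and plays the role of \cite[Theorem 10.4]{FOOO}.

\subsubsection{}
To prove uniqueness, we adapt the classical fact that the gradient of a strictly convex function is strictly monotone. Given two distinct positive points, we write down a constant complex vector whose pairing with the difference of the two gradients lies in $\KK_{>0}$. This involves no induction and is independent of the existence proof. It shows that the gradient is injective on all of $(\KK_{>0})^r$.

\subsection{}
Section~\ref{s:prelim} fixes notation, and Section~\ref{s:theorems} states the two theorems in the slightly stronger form in which we prove them. The proofs occupy Section~\ref{s:proof}. They rest on linear algebra, compactness in $\R^r$ and the contraction principle, and use no result from the papers cited above. In Section~\ref{s:complements} we recover the finite construction of $\dcrit$, rationality, nondegeneracy and the converse of Theorem~\ref{t:mainintro}.

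\section{Positive series and positive points}\label{s:prelim}

\subsection{Generalised Puiseux series}
An element of $\KK$ is a formal sum $\sum_{\mu\in\R}a_\mu t^\mu$ with $a_\mu\in\C$, having only finitely many nonzero terms below any given exponent. If $a_\mu t^\mu$ is the lowest nonzero term of $a$, we put $\Val(a)=\mu$ and $\Coeff(a)=a_\mu$. Also $\Val(0)=\infty$. Let
\[
\OO=\{a\in\KK\mid\Val(a)\ge0\},\qquad \m=\{a\in\KK\mid\Val(a)>0\}.
\]
The field $\KK$ is complete for the absolute value $e^{-\Val}$, since in a Cauchy sequence the terms below any given exponent eventually stabilise. The set $\KK_{>0}$ is closed under sums, products and inverses, and does not contain $0$.

For $w\in\KK^r$, we write $\Val(w)$ for the least valuation of a coordinate of $w$. The standard inner product $\langle\ ,\ \rangle$ of $\R^r$ is extended bilinearly to $\KK^r$, and real linear maps are extended $\KK$-linearly.

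\subsection{Exponential coordinates}
The power series $\exp$ is a group isomorphism from $\m$ to $1+\m$, inverted by the logarithm series. Hence each $p\in(\KK_{>0})^r$ has a unique expression
\[
p=e^u\,t^d\exp(w),\qquad u,d\in\R^r,\quad w\in\m^r,
\]
where all operations are coordinatewise. For $v\in\Z^r$ we then have
\begin{equation}\label{e:monomial}
p^v=e^{\langle v,u\rangle}\,t^{\langle v,d\rangle}\exp\langle v,w\rangle\in\KK_{>0}.
\end{equation}
For $v\in\R^r$ we take \eqref{e:monomial} as the definition of $p^v$, following \cite{JR}. The rule $(pq)^v=p^vq^v$ remains valid.

\section{The theorems for real exponents}\label{s:theorems}

From now on
\[
W=\sum_{i=1}^n\gamma_ix^{v_i},\qquad \gamma_i\in\KK_{>0},\quad v_i\in\R^r,
\]
and we abbreviate $c_i=\Val(\gamma_i)\in\R$ and $b_i=\Coeff(\gamma_i)\in\R_{>0}$. A convex set fails to be a neighbourhood of $0$ exactly when it lies in a closed half-space bounded by a hyperplane through $0$. Thus $W$ is complete if and only if
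\begin{equation}\label{e:complete}
\max_i\,\langle v_i,y\rangle>0\quad\text{for all nonzero }y\in\R^r.
\end{equation}
In that case the $v_i$ span $\R^r$.

\begin{defn}[The gradient]
Define $G:(\KK_{>0})^r\to\KK^r$ by
\[
G(p)=\sum_{i=1}^n\gamma_i\,p^{v_i}\,v_i.
\]
The coordinates of $G$ are the functions $x_j\,\partial W/\partial x_j$, so its zeros are the \emph{positive critical points} of $W$.
\end{defn}

\begin{defn}[The sorted valuations]
For $d\in\R^r$ let $\ell_i(d)=c_i+\langle v_i,d\rangle$. Let $\theta(d)=(\theta_1(d),\dots,\theta_n(d))$ be the list $\ell_1(d),\dots,\ell_n(d)$ rearranged in weakly increasing order. Each $\theta_j$ is continuous, and $\theta_1=\Trop(W)$.
\end{defn}

The next two statements contain Theorems~\ref{t:mainintro} and~\ref{t:maxintro}.

\begin{theorem}\label{t:main}
If $W$ is complete, then $G$ is injective and has a zero $\pcrit$.
\end{theorem}

\begin{theorem}\label{t:max}
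If $W$ is complete, then $\dcrit$ is the unique point of $\R^r$ at which $\theta$ is lexicographically largest. In particular it maximises $\Trop(W)$. If $\mathcal P_W\ne\emptyset$, then $\dcrit$ is a relative interior point of $\mathcal P_W$.
\end{theorem}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:max}}\label{s:proof}

Assume that $W$ is complete. We look for a zero of $G$ of the form $e^ut^{d^*}\exp(w)$, and choose $d^*$, $u$ and $w$ in turn.

\subsection{The valuation}\label{s:valuation}
By \eqref{e:complete} and compactness of the unit sphere, there is a $\kappa>0$ such that $\theta_1(d)\le\max_ic_i-\kappa|d|$ for all $d$. So the points where $\theta_1$ is largest form a nonempty compact set. Within this set, the points where $\theta_2$ is largest again form a nonempty compact set, and so on up to $\theta_n$. Hence $\theta$ attains a lexicographic maximum. Let $d^*$ be any point where it does so.

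\begin{defn}[Levels]
Let $\lambda_1<\dots<\lambda_m$ be the distinct numbers among the $\ell_i(d^*)$, and set
\[
I_k=\{i\mid\ell_i(d^*)=\lambda_k\},\qquad B_k=\Span_\R\{v_i\mid i\in I_1\cup\dots\cup I_k\}.
\]
Thus $0=B_0\subseteq B_1\subseteq\dots\subseteq B_m=\R^r$.
\end{defn}

\begin{lemma}\label{l:balance}
If $y\in B_{k-1}^\perp$ and $\langle v_i,y\rangle\le0$ for all $i\in I_k$, then $y\in B_k^\perp$.
\end{lemma}

\begin{proof}
Move from $d^*$ to $d^*-sy$, where $s>0$ is small. The values $\ell_i$ below $\lambda_k$ do not change, those above $\lambda_k$ stay above $\lambda_k$, and those equal to $\lambda_k$ do not decrease. If $y\notin B_k^\perp$, then a value of the last kind increases. The new sorted list then has the same entries below $\lambda_k$ as $\theta(d^*)$, and fewer entries equal to $\lambda_k$. It is therefore lexicographically larger, a contradiction.
\end{proof}

\subsection{The leading coefficient}\label{s:coefficient}
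Put $E_k=B_k\cap B_{k-1}^\perp$, so that $\R^r$ is the orthogonal direct sum of $E_1,\dots,E_m$. Some of these spaces may be zero. Let $\pi_k$ be the orthogonal projection onto $E_k$. For $i\in I_k$ we write $\hat v_i=\pi_kv_i$, and we note that $v_i\perp E_j$ for all $j>k$. Since $E_k\cap B_k^\perp=0$, Lemma~\ref{l:balance} gives
\begin{equation}\label{e:levelcomplete}
\max_{i\in I_k}\,\langle v_i,y\rangle>0\quad\text{for all nonzero }y\in E_k.
\end{equation}

\begin{lemma}\label{l:leading}
There is a $u\in\R^r$ such that the positive real numbers $a_i=b_ie^{\langle v_i,u\rangle}$ have the following properties.
\begin{enumerate}
\item $\sum_{i=1}^n a_i\hat v_i=0$.
\item The linear map $J:\R^r\to\R^r$, $Jy=\sum_{i=1}^na_i\langle v_i,y\rangle\hat v_i$, is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $u_k\in E_k$ for $k=1,\dots,m$ in order. By \eqref{e:levelcomplete} and compactness of the unit sphere of $E_k$, the function
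\[
f_k:E_k\to\R,\qquad f_k(y)=\sum_{i\in I_k}b_i\,e^{\langle v_i,\,u_1+\dots+u_{k-1}+y\rangle},
\]
tends to $+\infty$ with $|y|$. Let $u_k$ be a point where $f_k$ is smallest, and let $u=u_1+\dots+u_m$. For $i\in I_k$ we have $\langle v_i,u\rangle=\langle v_i,u_1+\dots+u_k\rangle$. So the vanishing of the gradient of $f_k$ at $u_k$ says that $\sum_{i\in I_k}a_i\hat v_i=0$. Summing over $k$ gives (1).

For (2), let $y\neq0$, and take the least $k$ for which $y_k=\pi_ky$ is nonzero. If $i\in I_k$ then $\langle v_i,y\rangle=\langle v_i,y_k\rangle=\langle\hat v_i,y_k\rangle$, while if $i\notin I_k$ then $\langle\hat v_i,y_k\rangle=0$. Hence
\[
\langle Jy,y_k\rangle=\sum_{i\in I_k}a_i\langle v_i,y_k\rangle^2,
\]
which is positive by \eqref{e:levelcomplete}. Thus $Jy\ne0$.
\end{proof}

\subsection{Existence of a positive critical point}\label{s:existence}

\begin{prop}\label{p:existence}
With $u$ as in Lemma~\ref{l:leading}, there is a $w\in\m^r$ such that $G(e^ut^{d^*}\exp(w))=0$.
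\end{prop}

\begin{proof}
Consider the matrix
\[
D=\sum_{k=1}^m t^{-\lambda_k}\pi_k,
\]
which has inverse $\sum_kt^{\lambda_k}\pi_k$. It suffices to find a zero of
\[
F(w)=D\,G\big(e^ut^{d^*}\exp(w)\big)=\sum_{i=1}^n\exp\langle v_i,w\rangle\,A_i,
\qquad A_i=\gamma_i\,e^{\langle v_i,u\rangle}t^{\langle v_i,d^*\rangle}Dv_i.
\]
For $i\in I_k$ we have $\langle v_i,d^*\rangle=\lambda_k-c_i$, and $\pi_jv_i=0$ when $j>k$. Therefore
\begin{equation}\label{e:reduction}
A_i=(t^{-c_i}\gamma_i)\,e^{\langle v_i,u\rangle}\sum_{j\le k}t^{\lambda_k-\lambda_j}\pi_jv_i\ \in\ a_i\hat v_i+\m^r.
\end{equation}
Choose $\varepsilon>0$ so small that $X=(t^\varepsilon\OO)^r$ contains all of the vectors $A_i-a_i\hat v_i$. Then $F(0)\in X$ by Lemma~\ref{l:leading}(1).

For $s,s'\in t^\varepsilon\OO$, the exponential series gives $\exp(s)-\exp(s')\in(s-s')(1+t^\varepsilon\OO)$. So for $w,w'\in X$ we have
\[
F(w)-F(w')=\sum_i\langle v_i,w-w'\rangle\,(a_i\hat v_i+\xi_i)
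=J(w-w')+\sum_i\langle v_i,w-w'\rangle\,\xi_i
\]
with some $\xi_i\in X$. Since $J^{-1}$ is a real matrix, the map $\Phi(w)=w-J^{-1}F(w)$ satisfies
\[
\Phi(0)\in X,\qquad \Val\big(\Phi(w)-\Phi(w')\big)\ge\Val(w-w')+\varepsilon .
\]
Taking $w'=0$ shows that $\Phi(X)\subseteq X$. Thus $\Phi$ is a contraction of the complete metric space $X$. Its fixed point $w=\lim_{j\to\infty}\Phi^j(0)$ is a zero of $F$.
\end{proof}

\subsection{Uniqueness}\label{s:uniqueness}
Here we need only that the $\gamma_i$ are positive and that the $v_i$ span $\R^r$. A bar denotes complex conjugation.

\begin{prop}\label{p:injective}
The map $G:(\KK_{>0})^r\to\KK^r$ is injective.
\end{prop}

\begin{proof}
Let $p$ and $pz$ be distinct points of $(\KK_{>0})^r$. Write $z=t^{-\alpha}e^{\beta}\exp(\omega)$, where $\alpha,\beta\in\R^r$ and $\omega\in\m^r$ are not all zero. We claim that there is a nonzero $y\in\C^r$ such that
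\begin{equation}\label{e:monotone}
(z^v-1)\,\overline{\langle v,y\rangle}\in\KK_{>0}\quad\text{for all $v\in\R^r$ with $\langle v,y\rangle\ne0$.}
\end{equation}
There are three cases, and in each we read off $\Coeff(z^v-1)$ from \eqref{e:monomial}.
\begin{itemize}
\item If $\alpha\neq0$, take $y=\alpha$. Then $\Coeff(z^v-1)$ equals $e^{\langle v,\beta\rangle}$ when $\langle v,y\rangle>0$, and equals $-1$ when $\langle v,y\rangle<0$.
\item If $\alpha=0$ and $\beta\neq0$, take $y=\beta$. Then $\Coeff(z^v-1)=e^{\langle v,y\rangle}-1$, which has the sign of $\langle v,y\rangle$.
\item If $\alpha=\beta=0$, let $t^\mu y$ be the lowest nonzero term of the vector $\omega$. Then $\Coeff(z^v-1)=\langle v,y\rangle$.
\end{itemize}
This proves \eqref{e:monotone}. Now, as the $v_i$ are real,
\[
\big\langle G(pz)-G(p),\,\bar y\big\rangle=\sum_{i=1}^n\gamma_i\,p^{v_i}\,(z^{v_i}-1)\,\overline{\langle v_i,y\rangle}.
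\]
The $i$-th summand is zero if $\langle v_i,y\rangle=0$, and lies in $\KK_{>0}$ otherwise. The second possibility occurs for some $i$, because the $v_i$ span $\C^r$ over $\C$. So the sum lies in $\KK_{>0}$, and $G(pz)\neq G(p)$.
\end{proof}

Propositions~\ref{p:existence} and~\ref{p:injective} together prove Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:max}]
The point $d^*$ was an arbitrary lexicographic maximiser of $\theta$, and the critical point found in Proposition~\ref{p:existence} must be $\pcrit$. Hence $d^*=\dcrit$, which proves the first two assertions.

Suppose that $\mathcal P_W\neq\emptyset$, that is, $\lambda_1\ge0$. If $\lambda_1>0$, then $d^*$ is an interior point of $\mathcal P_W$. If $\lambda_1=0$, then each $d\in\mathcal P_W$ has $\langle v_i,d^*-d\rangle=-\ell_i(d)\le0$ for all $i\in I_1$. So $\mathcal P_W\subseteq d^*+B_1^\perp$ by Lemma~\ref{l:balance}. On this affine space the $\ell_i$ with $i\in I_1$ vanish, and the other $\ell_i$ are positive near $d^*$. Thus $\mathcal P_W$ contains a neighbourhood of $d^*$ in $d^*+B_1^\perp$.
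\end{proof}

\begin{example}
We run the proof on the last example of \cite[Section 4]{JR},
\[
W=x_1+x_2+t^{1/2}x_2^{-1}+t^{-1/4}x_1x_2+t\,(x_1x_2)^{-1}.
\]
The second and third summands show that $\theta_1\le\frac14$, with equality only if $d_2=\frac14$. The other three valuations are then $d_1$, $d_1$ and $\frac34-d_1$, so $d^*=(\frac38,\frac14)$. The levels are $I_1=\{2,3\}$ and $I_2=\{1,4,5\}$. The space $E_1$ is the second coordinate axis and $E_2$ is the first. Minimising $f_1(y)=e^y+e^{-y}$ and then $f_2(y)=2e^y+e^{-y}$ shows that $\pcrit$ has leading term $(t^{3/8}/\sqrt2,\ t^{1/4})$. The higher terms are obtained by iterating $\Phi$, with
\[
D=\begin{pmatrix}t^{-3/8}&0\\0&t^{-1/4}\end{pmatrix},\qquad
J=\begin{pmatrix}2\sqrt2&3/\sqrt2\\0&2\end{pmatrix}.
\]
\end{example}

\section{A finite construction, rationality, nondegeneracy and the converse}\label{s:complements}

We finish by deriving the refinements of the main theorem given in \cite{JR}. The notation of Section~\ref{s:proof} stays in force, and $W$ is complete except in Section~\ref{s:converse}.

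\subsection{A finite construction}
The point $\dcrit$ can be computed by solving at most $r$ linear programs. One starts from $L=\R^r$ and applies the following step until $L$ is a point. For moment polytopes this is essentially the procedure of \cite[Section 9]{FOOO}.

\begin{prop}\label{p:finite}
Let $L\subseteq\R^r$ be an affine subspace of positive dimension containing $\dcrit$. Let $S$ be the set of $i$ for which $\ell_i$ is not constant on $L$, and let $h=\min_{i\in S}\ell_i$. Then the maximisers of $h$ on $L$ include $\dcrit$, and their affine hull has smaller dimension than $L$.
\end{prop}

\begin{proof}
The set $S$ is nonempty because the $v_i$ span $\R^r$. Let $h(\dcrit)=\lambda_k$, so that $S$ meets $I_k$ and is disjoint from $I_1,\dots,I_{k-1}$. Suppose that $h(d)>\lambda_k$ for some $d\in L$, and put $y=\dcrit-d$. Then $\langle v_i,y\rangle=0$ for $i\notin S$, and $\langle v_i,y\rangle<0$ for $i\in S\cap I_k$. This contradicts Lemma~\ref{l:balance}, so $\dcrit$ is a maximiser. The set of maximisers is convex, and is covered by the finitely many hyperplanes $\{\ell_i=\lambda_k\}$ of $L$, where $i\in S$. Its affine hull is therefore a proper affine subspace of $L$.
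\end{proof}

\subsection{Rationality}

\begin{cor}
If all $v_i$ lie in $\Q^r$ and all $\gamma_i$ are ordinary Puiseux series, then $\dcrit\in\Q^r$ and the coordinates of $\pcrit$ are ordinary Puiseux series.
\end{cor}

\begin{proof}
The optimal set of a linear program with rational data is a rational polyhedron, so its affine hull is defined over $\Q$. Hence $\dcrit\in\Q^r$ by Proposition~\ref{p:finite}. For a suitable $N$, the closed subfield $\C((t^{1/N}))$ of $\KK$ then contains the coordinates of $t^{\dcrit}$ and of every $A_i$. It therefore contains the coordinates of the iterates $\Phi^j(0)$, of their limit $w$, and of $\pcrit=e^ut^{\dcrit}\exp(w)$.
\end{proof}

\subsection{Nondegeneracy}

\begin{cor}
The logarithmic Hessian $H=\sum_i\gamma_i\,\pcrit^{v_i}\,v_iv_i^{\mathsf T}$ of $W$ at $\pcrit$ is invertible.
\end{cor}

\begin{proof}
By \eqref{e:reduction}, the matrix $DH=\sum_i\exp\langle v_i,w\rangle A_iv_i^{\mathsf T}$ has entries in $\OO$ and reduces modulo $\m$ to the invertible matrix $J$.
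\end{proof}

\subsection{The converse}\label{s:converse}
The last statement is \cite[Corollary 8.5]{JR}, and the proof below condenses the one given there.

\begin{cor}
A positive $W$ has exactly one positive critical point if and only if it is complete.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{t:main}. If $W$ is not complete, there is a nonzero $y\in\R^r$ with $\langle v_i,y\rangle\ge0$ for all $i$. Suppose that $G(p)=0$. Then $\sum_i\gamma_ip^{v_i}\langle v_i,y\rangle$ is a vanishing sum of elements of $\KK_{>0}\cup\{0\}$, so every $\langle v_i,y\rangle$ is zero. It follows that $pe^y$ is a second zero of $G$.
\end{proof}

\end{document}
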